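\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tC}{\tilde{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Generic finiteness of cyclic Prym maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Ortega proved that the Prym map for cyclic coverings of degree $n$ of curves of genus $g$ with $r$ branch points is generically finite, unless $g$ and $r$ are both small. We give a short proof of their theorem, in a slightly larger range, by applying the base point free pencil trick to a curve with two components. Neither Butler's theorem nor the Clifford index is used.
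\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$, let $B$ be a reduced effective divisor of degree $r\geq 0$ on $C$, and let $\eta$ be a line bundle with $\eta^n\simeq\cO_C(B)$, where $n\geq 2$. If $r=0$, assume that $\eta$ has order exactly $n$. These data define a connected cyclic covering $f:\tC\to C$ of degree $n$. Its Prym variety $P$ is the identity component of the kernel of the norm map $J\tC\to JC$, polarized by the restriction of the theta divisor. Writing $p$ for the dimension of $P$ and $D$ for the type of the polarization, one obtains the Prym map
$$
Pr_g(n,r):\cR_g(n,r)\lra\cA_{p,D}
$$
on the moduli space of triples $(C,B,\eta)$.

For \'etale double coverings this map is generically finite when $g\geq 6$, by a theorem of Wirtinger (see \cite{Be}). Lange and Ortega \cite[Proposition 5.5 and Corollary 5.8]{LO} proved that it is generically finite, and so has an image of dimension $3g-3+r$, in the following cases:
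\begin{itemize}
\item $g\geq 7$ and $r=0$;
\item $g\geq 5$ and $(n,r)=(2,2)$ or $(3,3)$;
\item $g\geq 3$ and $(n,r)=(2,4)$, $(4,4)$, $(5,5)$ or $(3,6)$;
\item $g\geq 2$, with $r\geq 6$ for even $n$ and $r\geq 7$ for odd $n$.
\end{itemize}
They reduce the problem to the surjectivity of a multiplication map. This they obtain from Butler's theorem \cite{Bu}, which extends the normal generation theorem of Green and Lazarsfeld \cite{GL} to two line bundles. To check its hypotheses they need the Clifford index of a general curve and a very ampleness statement, proved in the \'etale case by counting parameters on Hurwitz schemes. Later proofs also go through the Clifford index. Marcucci and Pirola \cite[Section 2.1]{MP} apply \cite{GL} when $n=2$. Bor\'owka and Shatsila \cite[Section 3]{BS} treat $r=0$, $n\geq 3$, $g\geq 7$ by means of rank two bundles and Brill--Noether theory, on their way to generic injectivity.

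The purpose of this note is to derive the theorem from the base point free pencil trick. If $\eta$ is a suitable torsion bundle on a curve $X$ of genus $3$, then $|\omega_X\otimes\eta|$ is itself a base point free pencil. Attach to $X$ a curve $Y$ of genus $k$ at three points. On the union, the twisted canonical bundle has degree at least $2k+1$ along $Y$, so there multiplication is surjective for degree reasons. The sections vanishing on $Y$ form the pencil on $X$, and the pencil trick supplies the remaining products. This settles $g\geq 6$ for all $n$ and $r$ at once, and $g=5$ for $r>0$. The same construction with $X$ of genus $2$ settles $r=4$, and for $r\geq 5$ no construction is needed.

The outcome is Theorem \ref{main}. It contains all the cases above, and in addition $g=6$, $r=0$ and $g=2$, $(n,r)=(5,5),(3,6)$. For $r\geq 5$ the differential turns out to be injective at every point. For $r\leq 4$ we prove this at the general point; the pointwise Clifford index criteria through which \cite{LO} reaches the theorem are bypassed, not reproved.

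The tools are classical, and what we contribute is the choice of the reducible curve. Proving surjectivity one component at a time is a familiar technique, in the spirit of Hirschowitz's m\'ethode d'Horace \cite{H}; for multiplication maps see for instance \cite{BB}. Prym-canonical curves were degenerated to unions of two rational curves in \cite{CF} in order to study Gaussian maps.

Section 2 contains the pencil trick and a consequence of it due to Mumford, with proofs. In Section 3 we reduce the theorem to finding one triple with a surjective multiplication map. Section 4 gives the gluing construction, which is applied in Section 5. We work over $\CC$. Since the Prym map is defined over $\overline{\mathbb Q}$, the theorem then holds over every algebraically closed field of characteristic $0$.

\section{Multiplication of sections}

For line bundles $L$ and $M$ on a projective curve we denote by
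$$
\mu(L,M):H^0(L)\otimes H^0(M)\lra H^0(L\otimes M)
$$
the multiplication map. A line bundle is called nonspecial if its $H^1$ vanishes. In this section $C$ is smooth of genus $g\geq 0$. Recall that a general line bundle of degree $\geq g-1$ is nonspecial, and that $g$ general points define a general line bundle of degree $g$.

The first lemma is Castelnuovo's pencil trick.

\begin{lem}\label{pencil}
If $A$ is globally generated and $M\otimes A^{-1}$ is nonspecial, then $\mu(A,M)$ is surjective.
\end{lem}

\begin{proof}
Two sections of $A$ without common zero give an exact sequence
$$
0\lra M\otimes A^{-1}\lra M\oplus M\lra A\otimes M\lra 0,
$$
which by assumption stays exact on global sections.
\end{proof}

The second is \cite[Theorem 6]{M}.

\begin{lem}\label{mumford}
If $\deg L\geq 2g+1$ and $\deg M\geq 2g$, then $\mu(L,M)$ is surjective.
\end{lem}

\begin{proof}
Both bundles are globally generated. It is enough to find an effective divisor $Z$ such that $\mu(L(-Z),M)$ and $H^0(M)\to H^0(M|_Z)$ are surjective. Indeed, fix $\ell\in H^0(L)$ with no zero on $Z$. Any section of $L\otimes M$ then agrees on $Z$ with a product $\ell m$, and the difference lies in $H^0(L(-Z)\otimes M)$.

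If $\deg L=2g+1$, let $Z$ consist of $g$ general points and put $A=L(-Z)$. Then $M(-Z)$ and $M\otimes A^{-1}$ are general of degree $\geq g-1$, hence nonspecial. Moreover $A$ is general of degree $g+1$, hence globally generated: a base point $x$ would make the bundle $\omega_C\otimes A^{-1}(x)$ of degree $g-2$ effective, and such $A$ depend on at most $g-1$ parameters. By Lemma \ref{pencil}, $Z$ is as required. If $\deg L>2g+1$, we take for $Z$ a single point and use induction on $\deg L$.
\end{proof}

\section{A criterion for generic finiteness}

By a {\it triple of type} $(g,n,r)$ we mean a triple $(C,B,\eta)$ as in the introduction, where now any genus $g\geq 0$ is allowed. Such triples exist whenever $n$ divides $r$, except for $g=r=0$. By Serre duality, the requirement that $\eta$ have order $n$ if $r=0$ can be expressed for all $r$ as
\begin{equation}\label{van}
H^1(\omega_C\otimes\eta^i)=0\qquad\text{for } 0<i<n.
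\end{equation}
We call the triple {\it good} if at least one of the multiplication maps
$$
\mu_i:H^0(\omega_C\otimes\eta^i)\otimes H^0(\omega_C\otimes\eta^{n-i})\lra H^0(\omega_C^2(B)),\qquad 0<i<n,
$$
is surjective.

For the rest of this section let $g\geq 2$. Near $(C,B,\eta)$ the space $\cR_g(n,r)$ is a finite quotient of the deformation space of $(C,B)$, a manifold of dimension $3g-3+r$. As usual, the differential of the Prym map means the differential of the period map of $P$ on this manifold. The next statement is the part of \cite[Proposition 4.1]{LO} that we need; for \'etale double coverings it goes back to \cite[Proposition 7.5]{Be}.

\begin{prop}\label{diff}
The differential of the Prym map is injective at every good triple.
\end{prop}

\begin{proof}
Let $G$ be the Galois group of $f:\tC\to C$. The tangent and cotangent spaces of the deformation space are
$$
H^1(T_C(-B))=H^1(T_{\tC})^G\quad\text{and}\quad H^0(\omega_C^2(B))=H^0(\omega_{\tC}^2)^G.
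$$
By the classical formula for the variation of periods \cite[Chapter 10]{V}, the derivative of the period map of $J\tC$ in the direction $\xi\in H^1(T_{\tC})$ is the bilinear form $(\alpha,\beta)\mapsto\langle\xi,\alpha\beta\rangle$ on $H^0(\omega_{\tC})$, where the bracket is Serre duality. Throughout the family $J\tC$ is isogenous to $JC\times P$. So for invariant $\xi$ the derivative of the period map of $P$ is the restriction of this form to the cotangent space of $P$, which is the sum of the nontrivial eigenspaces of $G$.

Let $b$ be an equation of $B$ and $y$ the tautological section of $f^*\eta$, so that $y^n=f^*b$. The nontrivial eigenspaces consist of the forms $f^*u/y^i$ with $u\in H^0(\omega_C\otimes\eta^i)$ and $0<i<n$, and we have
$$
\frac{f^*u}{y^i}\cdot\frac{f^*v}{y^{n-i}}=f^*\Big(\frac{uv}{b}\Big).
$$
Hence a vector in the kernel of the differential annihilates the image of every $\mu_i$. At a good triple it must be zero.
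\end{proof}

\begin{cor}\label{crit}
If there is a good triple of type $(g,n,r)$, then $Pr_g(n,r)$ is generically finite onto its image, which has dimension $3g-3+r$.
\end{cor}

\begin{proof}
This follows from Proposition \ref{diff} and the well-known irreducibility of $\cR_g(n,r)$, whose proof we recall. The moduli space of pairs $(C,B)$ is irreducible, so one has to see that monodromy permutes the choices of $\eta$ transitively. For $r=0$ it acts through the full group $\Sp_{2g}(\ZZ)$, which is transitive on primitive vectors and hence on the elements of order $n$ of $(\ZZ/n)^{2g}$. For $r>0$, moving one point of $B$ along a loop $\gamma$ translates $\eta$ by $\frac1n[\gamma]$, and these classes fill out $JC[n]=\frac1nH_1(C,\ZZ)/H_1(C,\ZZ)$.
\end{proof}

\section{Curves with two components}

\begin{prop}\label{glue}
Let $(X,B_X,\eta_X)$ and $(Y,B_Y,\eta_Y)$ be triples of types $(h,n,r_1)$ and $(k,n,r_2)$, with $h\geq 2$. Suppose that $\omega_X\otimes\eta_X$ is globally generated and that $h+\deg\eta_Y\geq 3$. Then there is a good triple of type $(2h+k-1,\,n,\,r_1+r_2)$.
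\end{prop}

\begin{proof}
Let $\Delta\subset X\setminus B_X$ consist of $h$ general points, so that $\eta_X^{n-2}(\Delta)$ is nonspecial. Identify them with any $h$ distinct points of $Y\setminus B_Y$. This gives a nodal curve $C_0=X\cup Y$ of arithmetic genus $2h+k-1$, carrying the divisor $B_0=B_X+B_Y$. Glue $\eta_X$ and $\eta_Y$ to a line bundle $\eta_0$ with $\eta_0^n\simeq\cO_{C_0}(B_0)$, by choosing at each node an $n$-th root of the gluing map of $\cO_{C_0}(B_0)$.

For $0<i<n$ put $L_i=\omega_{C_0}\otimes\eta_0^i$. As $\omega_{C_0}$ restricts to $\omega_X(\Delta)$ and $\omega_Y(\Delta)$, restriction to $Y$ gives an exact sequence
$$
0\lra\omega_X\otimes\eta_X^i\lra L_i\lra\omega_Y\otimes\eta_Y^i(\Delta)\lra 0,
$$
and likewise with $X$ and $Y$ exchanged. The outer terms are nonspecial by \eqref{van}. Hence $H^1(L_i)=0$, and every section of $L_i|_X$ or of $L_i|_Y$ extends to $C_0$.

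We claim that $\mu(L,M)$ is surjective for $L=L_1$ and $M=L_{n-1}$. Let $q\in H^0(L\otimes M)$. On $Y$ both bundles have degree at least
$$
2k-2+h+\deg\eta_Y\geq 2k+1,
$$
so $q|_Y$ is a sum of products by Lemma \ref{mumford}. Extending the factors to $C_0$ and subtracting, we may assume that $q|_Y=0$. Then $q|_X$ is a section of $A\otimes M|_X$, where
$$
A=L|_X(-\Delta)=\omega_X\otimes\eta_X .
$$
Now $A$ is globally generated and $M|_X\otimes A^{-1}=\eta_X^{n-2}(\Delta)$ is nonspecial. By Lemma \ref{pencil} we can write $q|_X=\sum a_jm_j$ with $a_j\in H^0(A)$ and $m_j\in H^0(M|_X)$. Extend the $a_j$ by zero on $Y$, and the $m_j$ in any way. Then $q=\sum a_jm_j$ on $C_0$, which proves the claim.

It remains to smooth the nodes. Choose a deformation $(\cC,\cB)$ of the pointed curve $(C_0,B_0)$ over a small disc, with all other fibres smooth. Since $\cC$ retracts onto $C_0$, the outer terms of the Kummer sequence
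$$
H^1(\cC,\ZZ/n)\lra\Pic(\cC)\stackrel{n}{\lra}\Pic(\cC)\lra H^2(\cC,\ZZ/n)
$$
are the same for $\cC$ as for $C_0$. Therefore $\eta_0$ extends to an $n$-th root of $\cO_{\cC}(\cB)$. The vanishing of the $H^1(L_i)$ implies that the nearby fibres satisfy \eqref{van}, and so are triples of the required type. It also implies that all sections of $L$ and $M$ extend to the family. Thus, on passing to a nearby fibre, the rank of the multiplication map cannot decrease, while the dimension of its target cannot increase. So $\mu_1$ is surjective there.
\end{proof}

Only two choices of $X$ will be needed. The first is the familiar bielliptic example; for $n=2$ compare \cite[Section 2]{CDGK}.

\begin{lem}\label{examples}
There is a triple $(X,B_X,\eta_X)$ with $\omega_X\otimes\eta_X$ globally generated

{\em (1)} of type $(3,n,0)$, for every $n\geq 2$;

{\em (2)} of type $(2,2,2)$.
\end{lem}

\begin{proof}
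(1): Let $\pi:X\to E$ be a double covering of an elliptic curve branched at four points. Then $X$ has genus $3$, and $\pi_*\cO_X=\cO_E\oplus N^{-1}$ and $\omega_X=\pi^*N$ with $\deg N=2$. Take $\varepsilon\in\Pic^0(E)$ of order $n$ and put $\eta_X=\pi^*\varepsilon$. The projection formula gives $h^0(\eta_X^i)=h^0(\varepsilon^i)$, so $\eta_X$ has order $n$. The bundle $N\otimes\varepsilon$ of degree $2$ on $E$ is globally generated, and hence so is its pullback $\omega_X\otimes\eta_X$.

(2): On a curve $X$ of genus $2$ take a reduced noncanonical divisor $B_X$ of degree $2$ and any square root $\eta_X$ of $\cO_X(B_X)$. If $x$ were a base point of $\omega_X\otimes\eta_X$, then $\eta_X\simeq\cO_X(x)$ by Riemann--Roch, and so $2x\sim B_X$. This is impossible, since $B_X$ is reduced and does not move.
\end{proof}

\section{Generic finiteness of the Prym map}

From now on $g\geq 2$, and $n\geq 2$ divides $r$.

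\begin{prop}\label{large}
If $g\geq 6$, or if $g=5$ and $r>0$, there is a good triple of type $(g,n,r)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{glue} to the triple of Lemma \ref{examples} (1) and any triple of type $(g-5,n,r)$.
\end{proof}

\begin{prop}\label{four}
If $r=4$ and $g\geq 3$, there is a good triple of type $(g,n,r)$.
\end{prop}

\begin{proof}
Here $n=2$ or $4$. Proposition \ref{glue}, applied to the triple of Lemma \ref{examples} (2) and any triple of type $(g-3,2,2)$, gives a good triple $(C,B,\eta)$ of type $(g,2,4)$. If $\theta^2\simeq\eta$, then $(C,B,\theta)$ has type $(g,4,4)$. It is good as well, since its map $\mu_2$ is the map $\mu_1$ of $(C,B,\eta)$.
\end{proof}

\begin{prop}\label{five}
If $r\geq 5$, every triple of type $(g,n,r)$ is good. In particular the differential of the Prym map is injective everywhere.
\end{prop}

\begin{proof}
For $i=\lceil n/2\rceil$ we have $\deg\eta^i\geq r/2>2$ and $\deg\eta^{n-i}\geq r/3>1$. So $\omega_C\otimes\eta^i$ has degree $\geq 2g+1$ and $\omega_C\otimes\eta^{n-i}$ has degree $\geq 2g$. Now use Lemma \ref{mumford} and Proposition \ref{diff}.
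\end{proof}

By Corollary \ref{crit}, these three propositions prove the following.

\begin{thm}\label{main}
The Prym map $Pr_g(n,r):\cR_g(n,r)\to\cA_{p,D}$ is generically finite onto its image, and this image has dimension $3g-3+r$, in each of the cases
\begin{itemize}
\item $r=0$ and $g\geq 6$;
\item $r=2$ or $3$, and $g\geq 5$;
\item $r=4$ and $g\geq 3$;
\item $r\geq 5$ and $g\geq 2$.
\end{itemize}
\end{thm}

\begin{rem}
For $n=2$ the theorem includes that of Wirtinger. In this degree it is sharp, since in all other cases with $g\geq 2$ the source has larger dimension than the target.
\end{rem}

\begin{rem}
For $n\geq 3$ the proof also covers $g=5$, $r=0$. Take $X$ as in Lemma \ref{examples} (1) and $Y$ of type $(1,n,0)$, and glue them at two general points instead of three. Since $h^0(\omega_X\otimes\eta_X^2)=2$, the bundle $\eta_X^{n-2}(\Delta)$ is still nonspecial. On $Y$ the bundle $L|_Y$ has degree $2$ and $(M\otimes L^{-1})|_Y=\eta_Y^{-2}$ is nontrivial, so Lemma \ref{pencil} can replace Lemma \ref{mumford}. The rest of the proof of Proposition \ref{glue} is unchanged. The \'etale cases $g=5,6$ with $n\geq 3$ are among those listed as untreated in the introduction of \cite{BNOS}.
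\end{rem}

\begin{thebibliography}{999999}

\bibitem[BB]{BB}
E. Ballico, S. Brannetti:
\textit{Notes on projective normality of reducible curves}.
arXiv:1009.4883.

\bibitem[Be]{Be}
A. Beauville:
\textit{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}.
Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 309--391.

\bibitem[BNOS]{BNOS}
P. Bor\'owka, J. C. Naranjo, A. Ortega, A. Shatsila:
\textit{Finiteness and injectivity of Prym maps for cyclic coverings}.
arXiv:2510.01330.

\bibitem[BS]{BS}
P. Bor\'owka, A. Shatsila:
\textit{Generic Prym-Torelli theorem for cyclic coverings}.
arXiv:2611.40838.

\bibitem[Bu]{Bu}
D. C. Butler:
\textit{Global sections and tensor products of line bundles over a curve}.
Math. Z. 231 (1999), 397--407.

\bibitem[CDGK]{CDGK}
C. Ciliberto, T. Dedieu, C. Galati, A. L. Knutsen:
\textit{On the locus of Prym curves where the Prym-canonical map is not an embedding}.
arXiv:1903.05702.

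\bibitem[CF]{CF}
E. Colombo, P. Frediani:
\textit{Prym map and second Gaussian map for Prym-canonical line bundles}.
arXiv:1105.4472.

\bibitem[GL]{GL}
M. Green, R. Lazarsfeld:
\textit{On the projective normality of complete linear series on an algebraic curve}.
Invent. Math. 83 (1986), 73--90.

\bibitem[H]{H}
A. Hirschowitz:
\textit{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}.
Manuscripta Math. 50 (1985), 337--388.

\bibitem[LO]{LO}
H. Lange, A. Ortega:
\textit{Prym varieties of cyclic coverings}.
Geom. Dedicata 150 (2011), 391--403. Numbering as in arXiv:0805.1020.

\bibitem[MP]{MP}
V. O. Marcucci, G. P. Pirola:
\textit{Generic Torelli theorem for Prym varieties of ramified coverings}.
Compos. Math. 148 (2012), 1147--1170.

\bibitem[M]{M}
D. Mumford:
\textit{Varieties defined by quadratic equations}.
In: Questions on Algebraic Varieties (C.I.M.E., Varenna 1969), Cremonese (1970), 29--100.

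\bibitem[V]{V}
C. Voisin:
\textit{Hodge Theory and Complex Algebraic Geometry I}.
Cambridge Stud. Adv. Math. 76, Cambridge University Press (2002).

\end{thebibliography}
\end{document}
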